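\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{df}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dKS}{\mathrm d_{KS}}
\newcommand{\dTV}{\mathrm d_{TV}}
\newcommand{\eid}{\stackrel{\mathrm d}{=}}
\newcommand{\Sph}{\mathrm{Sph}}

\begin{document}

\title[Rotationally invariant random simplices]{A short proof of the fast Berry--Esseen theorem for rotationally invariant random simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random simplex, logarithmic volume, Berry--Esseen bound, hyperspherical angles, Laplace method}
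\subjclass[2020]{Primary: 60F05, 52A23. Secondary: 60D05, 60B20}

\begin{abstract}
Consider the simplex spanned by the origin and $p\le n$ independent random points of $\R^n$ with density proportional to $G(\|s\|_2)\e^{-nH(\|s\|_2)}$. Heiny, Johnston and Prochno proved that its standardized log-volume is Gaussian up to an error of order $1/p$ when $p/n$ stays away from one, and of order $(\log n)^{-3/2}$ when $p=n$. We give a short proof of their bound for all $2\le p\le n$, with no computation of characteristic functions or polygamma functions.

The angular part of the log-volume is a sum of $\binom p2$ independent terms, and the fast rate turns out to be the ordinary Berry--Esseen rate for this sum. The radial part is handled by the binomial theorem, which also yields a bound in total variation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random simplices in high dimensions}
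Many geometric quantities become nearly Gaussian as the dimension grows, and one would like to know how quickly. The log-volume of a random simplex is a natural test case, since it is also the log-determinant of a random Gram matrix, up to an affine map. Exact distributional identities go back to Miles \cite{Miles}. Grote, Kabluchko and Th\"ale \cite{GKT} obtained Berry--Esseen bounds in the Gaussian, beta and spherical models, and central limit theorems for other vertex distributions appear in \cite{Aetal,GHT}. The subject of this note is the main theorem of Heiny, Johnston and Prochno \cite[Theorem C]{HJP}, which gives a fast rate for a large class of rotationally invariant distributions.

\subsection{The angular and radial parts}
Let $\Delta(y_1,\dots,y_p)$ be the convex hull of $0,y_1,\dots,y_p\in\R^n$. Independent vectors $Y_1,\dots,Y_p$ with a rotationally invariant density can be written as $Y_j=R_j\Theta_j$, where $R_j=\|Y_j\|_2$, each $\Theta_j$ is uniform on $\mathbb S^{n-1}$, and all these variables are independent. The volume is homogeneous in each vertex, so
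\begin{equation}\label{eq:split}
\log\Vol_p\Delta(Y_1,\dots,Y_p)=W^{\Sph}_{n,p}+\sum_{j=1}^p\log R_j,
\end{equation}
where $W^{\Sph}_{n,p}:=\log\Vol_p\Delta(\Theta_1,\dots,\Theta_p)$.

In \cite{HJP} both parts are treated by Fourier analysis. For the angular part, Miles' identity gives a sum of $p-1$ log-beta variables, whose characteristic function is controlled through iterated integrals of polygamma functions in the complex plane. For the radial part, the density of $\log R_j$ is estimated in three regions, and the characteristic function of the sum in two ranges of frequencies.

More recently, Zhao \cite{Zhao} found the exact asymptotics of the error for the angular part, using the same $p-1$ summands and Fourier inversion at all frequencies. That result is finer than the upper bound considered here, and it does not treat general radial laws. Both papers observe that the classical Berry--Esseen inequality, applied to these summands, falls short of the true rate.

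\subsection{An overview of our approach}
From \cite{HJP} we keep the decomposition \eqref{eq:split} and the final step which joins its two parts. We replace the analysis of each part.

\begin{itemize}
\item The classical inequality does give the fast rate for $W^{\Sph}_{n,p}$ if we use one summand for each \emph{pair} of vertices. For $p\le n/2$, say, there are $\binom p2$ independent summands of comparable size, and the rate $1/p$ is just $\binom p2^{-1/2}$. The same calculation works up to $p=n$. No cancellation is involved, so rough moment bounds suffice.

\item The standardized log-radius has density $\varphi+D$, where $\varphi$ is the standard Gaussian density and $D$ has size $O(n^{-1/2})$ in a weighted $L^1$ norm. We expand $(\varphi+D)^{*p}$ by the binomial theorem. In each term we share the Gaussian variance equally among the factors $D$, and the resulting bounds decay geometrically.
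\end{itemize}

Both devices have a history. The factorization over pairs is known in the theory of random correlation matrices, in terms of partial correlations (Joe \cite{Joe}) or hyperspherical angles (Pourahmadi and Wang \cite{PW}); Hanea and Nane \cite{HN} prove a central limit theorem for the log-determinant in that setting. The binomial expansion is due to Bergstr\"om \cite{Berg}. Bounding such expansions term by term, with a shared smoothing factor, is a familiar convolution technique; compare Roos \cite{Roos}. Bounds for sums of nearly Gaussian variables go back to Zolotarev and Paulauskas. See Mattner \cite{Mattner} for an account, and Boutsikas \cite{Bout} for total variation. Lemma \ref{lem:binomial} below is a bound of this type, which we prove in full.

Our contribution is the observation that the Lyapunov ratio of the factorization over pairs is the rate in \cite{HJP}, and the short proof that results from combining it with the expansion.

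\subsection*{Overview of the remainder of the paper}
Section \ref{sec:results} contains the statements. The angular part is treated in Section \ref{sec:sph} and the radial part in Section \ref{sec:laplace}. They are put together in Section \ref{sec:main}.

\section{Main results}\label{sec:results}

We write $N$ for a standard Gaussian variable and $\widetilde X:=(X-\E X)/\sqrt{\Var X}$ for the standardization of $X$. The distances $\dKS(X,Y)\le\dTV(X,Y)$ are the suprema of $|\mathbb P(X\in A)-\mathbb P(Y\in A)|$ over half-lines $A$ and over Borel sets $A$, respectively. For $2\le p\le n$ put
\[
\theta:=\frac{p-1}{n},\qquad
\varepsilon_{n,p}:=\frac{\theta^2}{n(1-\theta)\big[\log\frac1{1-\theta}-\theta\big]^{3/2}}.
\]
(For $p=1$ this expression is undefined.) Our theorems carry the same letters as their counterparts in \cite{HJP}.

\subsection{A Berry--Esseen bound for the spherical simplex}

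\begin{thmalpha}\label{thm:A}
For all $2\le p\le n$ we have $\dKS\big(\widetilde W^{\Sph}_{n,p},N\big)\le28\,\varepsilon_{n,p}$.
\end{thmalpha}

In \cite{HJP} this is stated, with the same constant, for $p\ge41$.

\subsection{A total variation bound for the Laplace method}

\begin{df}\label{df:adm}
A pair of measurable functions $g,h:\R\to[0,\infty)$ is \emph{admissible} if there are $x_0\in\R$ and $\delta,\alpha,c,K>0$ with the following properties.
\begin{itemize}
\item[(a)] The function $h$ attains its minimum at $x_0$. For all large $n$, the function $g\e^{-nh}$ has its unique maximum at $x_0$, and is nondecreasing to the left and nonincreasing to the right of $x_0$.
\item[(b)] The derivative $a:=h''(x_0)$ exists and is positive, and for $|x|\le\delta$,
\[
\Big|h(x_0+x)-h(x_0)-\frac{ax^2}{2}\Big|\le\frac{a|x|^3}{4\delta},
\qquad
\Big|\frac{g(x_0+x)}{g(x_0)}-1\Big|\le\frac{|x|}{4\delta}.
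\]
\item[(c)] For $|x|>\delta$ we have $h(x_0+x)\ge c\log(1+|x|)$ and $g(x_0+x)\le K(1+|x|^\alpha)$.
\end{itemize}
\end{df}

This is \cite[Definition 2.1]{HJP} without its differentiability assumptions away from $x_0$, which we do not need. The condition $a>0$ is implicit in \cite{HJP}, where $h''(x_0)$ is scaled to one.

\begin{thmalpha}\label{thm:B}
Let $(g,h)$ be admissible. There are constants $C_{g,h}$ and $n_0$ such that for all $n\ge n_0$ and $p\ge1$, a sum $V_{n,p}$ of $p$ independent variables with density proportional to $g\e^{-nh}$ satisfies
\[
\dTV\big(\widetilde V_{n,p},N\big)\le\frac{C_{g,h}}{\sqrt{np}}.
\]
\end{thmalpha}

The corresponding bound in \cite{HJP} is for $\dKS$ and has an additional term $2^{-p}$.

\subsection{The main theorem}
A pair $G,H:[0,\infty)\to\R$ is \emph{radially admissible} if $g(x):=G(\e^x)$ and $h(x):=H(\e^x)-x$ form an admissible pair.

\begin{thmalpha}[Heiny, Johnston and Prochno]\label{thm:C}
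Let $(G,H)$ be radially admissible. There are constants $C_{G,H}$ and $n_0$ such that the following holds for $n\ge n_0$ and $2\le p\le n$. If $Y_1,\dots,Y_p$ are independent with density proportional to $G(\|s\|_2)\e^{-nH(\|s\|_2)}$ on $\R^n$, then $W^{G,H}_{n,p}:=\log\Vol_p\Delta(Y_1,\dots,Y_p)$ satisfies
\[
\dKS\big(\widetilde W^{G,H}_{n,p},N\big)\le C_{G,H}\,\varepsilon_{n,p}.
\]
\end{thmalpha}

\section{Spherical simplices and independent angles}\label{sec:sph}

The only result we quote is the classical Berry--Esseen inequality \cite[Chapter V]{Petrov}. If $U$ is a sum of finitely many independent variables $U_i$ with finite third moments, and $\Var U>0$, then
\begin{equation}\label{eq:BE}
\dKS(\widetilde U,N)\le C_0\,\frac{\sum_i\E|U_i-\E U_i|^3}{(\Var U)^{3/2}}
\end{equation}
for an absolute constant $C_0$. One may take $C_0=0.56$ \cite{Shev}. This value, like the other numerical constants in this section, serves only to recover the number $28$.

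\subsection{One summand for each pair of vertices}
For $m\ge1$ let $\xi_m:=-\frac12\log\beta_{m/2,1/2}$, where $\beta_{m/2,1/2}$ is beta distributed with parameters $(m/2,1/2)$. Geometrically, $\e^{-\xi_m}$ is the sine of the angle between a uniform direction in $\R^{m+1}$ and a fixed axis.

\begin{lemma}\label{lem:pairs}
With independent variables $\xi_{i,j}\eid\xi_{n-i}$, we have
\[
W^{\Sph}_{n,p}\eid-\log p!-\sum_{1\le i<j\le p}\xi_{i,j}.
\]
\end{lemma}

\begin{proof}
We have $p!\Vol_p\Delta(\Theta_1,\dots,\Theta_p)=L_2\cdots L_p$, where $L_j$ is the distance from $\Theta_j$ to the span of $\Theta_1,\dots,\Theta_{j-1}$. Let $N_1,\dots,N_n$ be independent standard Gaussians and $\chi_m:=(N_1^2+\dots+N_m^2)^{1/2}$. By rotational invariance, the conditional law of $L_j$ given $\Theta_1,\dots,\Theta_{j-1}$ is almost surely the law of
\[
\frac{\chi_{n-j+1}}{\chi_n}=\prod_{i=1}^{j-1}\frac{\chi_{n-i}}{\chi_{n-i+1}}.
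\]
In particular, the $L_j$ are independent. The ratios in the product are independent too. Indeed, $\chi_1/\chi_2,\dots,\chi_{m-1}/\chi_m$ depend only on the direction of $(N_1,\dots,N_m)$, while $\chi_m/\chi_{m+1}$ depends only on $(\chi_m,N_{m+1})$, which is independent of that direction. Finally, $\chi_m^2/\chi_{m+1}^2\eid\beta_{m/2,1/2}$.
\end{proof}

\subsection{Moments of the summands}
The next lemma says that $\xi_m$ lives on the scale $1/m$.

\begin{lemma}\label{lem:moments}
For all $m\ge1$ we have $\Var\xi_m\ge(2\pi)^{-1/2}m^{-2}$ and $\E|\xi_m-\E\xi_m|^3\le5m^{-3}$.
\end{lemma}

\begin{proof}
The variable $X:=m\xi_m$ has density proportional to $\e^{-x}[m(1-\e^{-2x/m})]^{-1/2}$ on $(0,\infty)$. Since $1-\e^{-2x}\le m(1-\e^{-2x/m})\le2x$, this function lies between
\[
w_-(x):=\frac{\e^{-x}}{\sqrt{2x}}\qquad\text{and}\qquad w_+(x):=\frac{\e^{-x}}{\sqrt{1-\e^{-2x}}},
\]
whose integrals are $\sqrt{\pi/2}$ and $\pi/2$. So for every $m$ the density of $X$ lies between $\frac2\pi w_-$ and $\sqrt{2/\pi}\,w_+$. Put $b:=\E X$. As $w_-$ is $\sqrt{\pi/2}$ times a gamma density of variance $1/2$,
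\[
\Var X\ge\frac2\pi\int_0^\infty(x-b)^2w_-(x)\dd x\ge\frac1{\sqrt{2\pi}}.
\]
Since $X\ge0$, we also have $\E|X-b|^3\le\E[(X-b)^2(X+b)]=\E X^3-b\,\E X^2\le\E X^3$, and
\[
\E X^3\le\sqrt{\frac2\pi}\int_0^\infty\frac{x^3\e^{-x}}{1-\e^{-2x}}\dd x=\sqrt{\frac2\pi}\,\frac{\pi^4}{16}<5.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Let
\[
S_k:=\sum_{1\le i<j\le p}\frac1{(n-i)^k}=\sum_{i=1}^{p-1}\frac{p-i}{(n-i)^k}.
\]
Since $0.56\cdot5\cdot(2\pi)^{3/4}<11.2$, the two lemmas and \eqref{eq:BE} give
\begin{equation}\label{eq:lyap}
\dKS\big(\widetilde W^{\Sph}_{n,p},N\big)\le11.2\,S_3/S_2^{3/2}.
\end{equation}
Comparing the $i$th term of $S_2$ with an integral over $[i-1,i]$, we find
\[
S_2\ge\int_0^{p-1}\frac{p-1-u}{(n-u)^2}\dd u=\log\frac1{1-\theta}-\theta.
\]
From $\frac{p-i}{n-i}\le\frac{p-1}{n-1}$ and $\frac1{m^2}\le\frac2m-\frac2{m+1}$ we get
\[
S_3\le\frac{p-1}{n-1}\Big(\frac2{n-p+1}-\frac2n\Big)=\frac{2n}{n-1}\cdot\frac{\theta^2}{n(1-\theta)}.
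\]
Moreover, $S_2\le\binom p2^{1/3}S_3^{2/3}$ by H\"older's inequality. Together these bounds give
\begin{equation}\label{eq:ratio}
\frac1p\le\frac{S_3}{S_2^{3/2}}\le\frac{2n}{n-1}\,\varepsilon_{n,p}\le4\,\varepsilon_{n,p}.
\end{equation}
For $n\ge5$ we have $11.2\cdot\frac{2n}{n-1}\le28$, and the theorem follows from \eqref{eq:lyap}. For $n\le4$ it is trivial, because $28\,\varepsilon_{n,p}\ge7/p>1$.\qed

\section{The binomial theorem and the Laplace method}\label{sec:laplace}

Let $\varphi_s$ be the centered Gaussian density with variance $s$, and $\varphi:=\varphi_1$. Convolution with $\varphi_0$ means the identity. We use the weighted norm
\[
\|f\|_w:=\int_\R(1+|x|^3)\,|f(x)|\dd x.
\]

\subsection{Sums of nearly Gaussian variables}

\begin{lemma}\label{lem:binomial}
Let $f$ be a probability density with mean zero and variance one, and suppose that $\eta:=\|f-\varphi\|_w\le1/18$. Then $\|f^{*p}-\varphi_p\|_1\le36\,\eta/\sqrt p$ for all $p\ge1$.
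\end{lemma}

\begin{proof}
The function $D:=f-\varphi$ is orthogonal to $1$, $x$ and $x^2$. For $s>0$, expanding $\varphi_s(y-x)$ in $x$ by Taylor's formula therefore gives
\[
(D*\varphi_s)(y)=-\frac12\int_\R\int_0^1(1-t)^2\,\varphi_s'''(y-tx)\,x^3D(x)\dd t\dd x.
\]
Since $\|\varphi_s'''\|_1=s^{-3/2}\,\E|N^3-3N|\le\sqrt6\,s^{-3/2}$, it follows that $\|D*\varphi_s\|_1\le\eta s^{-3/2}$. Also $\|D*\varphi_s\|_1\le\|D\|_1\le\eta$. As $1+s\le2\max(1,s)$, we obtain
\begin{equation}\label{eq:smooth}
\|D*\varphi_s\|_1\le3\eta\,(1+s)^{-3/2}\qquad\text{for all }s\ge0.
\end{equation}
Now expand $(\varphi+D)^{*p}$, and in the $k$th term split $\varphi_{p-k}$ into $k$ equal factors:
\[
f^{*p}-\varphi_p=\sum_{k=1}^p\binom pk D^{*k}*\varphi_{p-k}=\sum_{k=1}^p\binom pk\big(D*\varphi_{(p-k)/k}\big)^{*k}.
\]
The $L^1$ norm is submultiplicative under convolution and $\binom pk\le(3p/k)^k$. Hence \eqref{eq:smooth}, with $1+s=p/k$, yields
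\[
\|f^{*p}-\varphi_p\|_1\le\sum_{k=1}^p\Big(9\eta\sqrt{k/p}\Big)^k
\le\frac{9\eta}{\sqrt p}\sum_{k\ge1}\frac{\sqrt k}{2^{k-1}}\le\frac{36\,\eta}{\sqrt p}.\qedhere
\]
\end{proof}

\subsection{The Laplace approximation in the weighted norm}

\begin{lemma}\label{lem:laplace}
Let $(g,h)$ be admissible. For large $n$, let $X_n$ have density proportional to $g\e^{-nh}$, and let $f_n$ be the density of $\widetilde X_n$. Then $\|f_n-\varphi\|_w=O(n^{-1/2})$, with a constant depending only on $(g,h)$.
\end{lemma}

\begin{proof}
Write $u_n:=g\e^{-nh}$. By (b) and (c), we have $\|\sqrt{u_\ell}\|_w<\infty$ for any fixed $\ell>(\alpha+8)/c$. Now substitute $x_0+x/\sqrt a$ for the variable, subtract $h(x_0)$ from $h$, divide $g$ by $g(x_0)$, and rename $\delta\sqrt a$ as $\delta$. This preserves $f_n$, conditions (a) and (b), and the finiteness of $\|\sqrt{u_\ell}\|_w$; condition (c) is not used again. We may thus assume that $x_0=0$, $h\ge h(0)=0$ and $g(0)=a=1$. Put $v_n(y):=u_n(y/\sqrt n)$.

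For $|y|\le\delta\sqrt n$, condition (b) gives $nh(y/\sqrt n)\ge y^2/4$. Using (b) again, together with $|\e^{-s}-\e^{-t}|\le|s-t|\e^{-\min(s,t)}$, we get
\[
\big|v_n(y)-\e^{-y^2/2}\big|\le\frac{|y|+|y|^3}{4\delta\sqrt n}\,\e^{-y^2/4}.
\]
For $|x|>\delta$, conditions (a) and (b) give $u_n(x)\le\max u_n(\pm\delta)\le\frac54\e^{-n\delta^2/4}$. Also $u_n\le u_\ell$ for $n\ge\ell$. Taking the geometric mean of these two bounds,
\[
\int_{|y|>\delta\sqrt n}(1+|y|^3)\,v_n(y)\dd y\le2n^2\e^{-n\delta^2/8}\,\|\sqrt{u_\ell}\|_w.
\]
The same integral with $\e^{-y^2/2}$ in place of $v_n$ is exponentially small as well. Hence $\|v_n-\sqrt{2\pi}\,\varphi\|_w=O(n^{-1/2})$.

It remains to standardize. The norm $\|\cdot\|_w$ controls the moments of orders $0$, $1$ and $2$. So the density $J_n:=v_n/\int v_n$ of $\sqrt nX_n$ satisfies $\|J_n-\varphi\|_w=O(n^{-1/2})$, and it has mean $b_n=O(n^{-1/2})$ and standard deviation $\sigma_n=1+O(n^{-1/2})$. With $(T_nf)(y):=\sigma_nf(b_n+\sigma_ny)$ we have
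\[
f_n-\varphi=T_n(J_n-\varphi)+(T_n\varphi-\varphi).
\]
The first term has norm $O(n^{-1/2})$ by a change of variables. So does the second, by the mean value theorem: the derivatives of $\sigma\varphi(b+\sigma y)$ in $b$ and $\sigma$ are $O(\e^{-y^2/4})$, uniformly for $(b,\sigma)$ near $(0,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
By Lemma \ref{lem:laplace} there is an $n_0$ such that $\|f_n-\varphi\|_w\le1/18$ for $n\ge n_0$. The variables $\sqrt p\,\widetilde V_{n,p}$ and $\sqrt p\,N$ have densities $f_n^{*p}$ and $\varphi_p$. Lemmas \ref{lem:binomial} and \ref{lem:laplace} now give
\[
\dTV\big(\widetilde V_{n,p},N\big)=\tfrac12\|f_n^{*p}-\varphi_p\|_1\le\frac{18\,\|f_n-\varphi\|_w}{\sqrt p}\le\frac{C_{g,h}}{\sqrt{np}}
\]
for all $n\ge n_0$ and $p\ge1$.\qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:main}

By integration in polar coordinates, $R_j$ has density proportional to $r^{n-1}G(r)\e^{-nH(r)}$, so $\log R_j$ has density proportional to $g\e^{-nh}$. Thus \eqref{eq:split} reads $W^{G,H}_{n,p}=U+V$, where $U:=W^{\Sph}_{n,p}$ is independent of $V:=V_{n,p}$.

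Let $U'$ and $V'$ be Gaussian with the same means and variances as $U$ and $V$, all four variables being independent. Adding an independent variable to both arguments cannot increase $\dKS$, as one sees by conditioning on it. Passing through $U'+V$ and using affine invariance, we obtain
\[
\dKS\big(\widetilde W^{G,H}_{n,p},N\big)=\dKS(U+V,U'+V')\le\dKS(U,U')+\dKS(V,V').
\]
By Theorems \ref{thm:A} and \ref{thm:B}, the right-hand side is at most $28\,\varepsilon_{n,p}+C_{g,h}/\sqrt{np}$ for $n\ge n_0$. Finally, $1/\sqrt{np}\le1/p\le4\,\varepsilon_{n,p}$ by \eqref{eq:ratio}. The theorem follows with $C_{G,H}=28+4C_{g,h}$.\qed

\end{document}
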